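# Group automorphisms with prescribed asymptotics of periodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haynes and White showed that if $r$ is multiplicative and $r(p^a)-r(p^{a-1})>20.1\,a\log p$, then some compact group automorphism has $\asymp e^{r(n)}$ points of period $n$. The generalized Riemann hypothesis (GRH), a proof of which has recently appeared, lowers their constant to any number above $4$. From the same input we lower it to any number above $2$, replace $\asymp$ by an asymptotic formula with a power saving, and make the automorphism mixing and the group connected. A constant below $2$ would require prime powers $\equiv1\pmod q$ smaller than GRH is known to provide. We also treat non-multiplicative $r$, and classify the logarithmic growth rates above $(\log n)^2$ on abelian groups.

## 1. Introduction

Let $F_n(T)$ be the number of fixed points of $T^n$. We write $*$ for Dirichlet convolution, $\mathbf 1$ for the constant function $1$, $\tau(n)$ for the number of divisors of $n$, and $\omega(n)$ for its number of distinct prime factors. Given $r:\mathbb N\to\mathbb R$, we always put
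$$s=\mu*r,\qquad\text{so that}\qquad r(n)=\sum_{d\mid n}s(d).$$

### Previous results

Ward [W] showed that every $C>0$ occurs as $\lim n^{-1}\log F_n(T)$ for a compact group automorphism $T$. Haynes and White [HW, Theorem 2.1] obtained the following.

* **(A)** If $s(n)>20.1\log n$ for all large $n$ with $s(n)\ne0$, then some $T$ has $F_n(T)\asymp e^{r(n)}$.
* **(B)** If $s(n)>13.4\log n$ for all large $n$, then some $T$ has $\log F_n(T)\sim r(n)$.

Their Theorems 1.1 and 1.2 are the multiplicative cases. All these automorphisms are non-ergodic and act on totally disconnected groups. On connected groups, Miles, Staines and Ward [MSW] obtained a cruder approximation for rapidly growing sequences.

As noted in [HW], GRH replaces $20.1$ by any number above $4$, and $13.4$ by any number above $2$. In 2026 OpenAI [O] proved that Dirichlet $L$-functions have no zeros with real part above $7/8$. A proof of GRH followed, due to Alpöge and shortened by Sernau, with a written account by Liu [L, Theorem 1.1]. So the best previous constants we know of are **$4$ in (A) and $2$ in (B)**.

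### The input about primes

We use these very recent results as black boxes, and we keep the dependence on them explicit.

Call $\lambda\ge1$ *admissible* if for every $\lambda'>\lambda$ there is $B\geq1$ with the following property. Whenever $n\ge2$, $0<\varepsilon\le1$ and $e^y\ge B(n/\varepsilon)^{\lambda'}$, there is a prime $p$ with
$$p\equiv1\pmod n,\qquad y\le\log p\le y+\varepsilon. \tag{1}$$

As explained in Section 2:

* some finite $\lambda$ is admissible by classical methods;
* $\lambda=7/3$ is admissible by [O] and [CGL];
* $\lambda=2$ is admissible by GRH.

From an admissible $\lambda$, the argument of [HW] gives (A) with any constant above $2\lambda$. We halve this threshold and strengthen the conclusion.

### New results

The groups we construct are compact, metrizable and abelian. Mixing refers to Haar measure.

**Theorem 1.** *Let $r:\mathbb N\to\mathbb R$.*

*(a) Let $\lambda$ be admissible and $\kappa>\lambda$. Suppose $s(n)\ge\kappa\log n$ for all large $n$. For every $\eta<\kappa/\lambda-1$ there is a compact group automorphism $T$ with*
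$$F_n(T)=e^{r(n)}\bigl(1+O(n^{-\eta})\bigr).$$

*(b) (Using GRH.) There is a compact group automorphism with $F_n(T)\sim e^{r(n)}$ provided only that*
$$\frac{e^{s(n)}}{(\varphi(n)\tau(n)\log n)^2}\longrightarrow\infty .$$

*In both parts, if the hypothesis holds with $s(n)-\log n$ in place of $s(n)$, then the group can be taken connected and $T$ mixing.*

For example, (b) applies if $s(n)\ge 2\log n+2\log n/\log\log n$ for large $n$. For multiplicative $r$, connectedness costs nothing and the error term improves.

**Theorem 2.** *Let $\lambda$ be admissible and $\kappa>\lambda$. Let $r$ be a positive multiple of a multiplicative function, with $s(n)>0$ for all $n$ and $s(n)\ge\kappa\log n$ for all large $n$. For every $\beta<1/\lambda$ there is a mixing automorphism $T$ of a compact connected group with*
$$F_n(T)=e^{r(n)}\bigl(1+O(ne^{-\beta s(n)})\bigr).$$

This gives the following improvements of the main theorems of [HW] and [W].

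**Corollary 3.** *(Using GRH.) In each case below there is a mixing automorphism $T$ of a compact connected group with the stated property.*

*(a) Let $\kappa>2$, and let $r$ be multiplicative with $r(p^a)-r(p^{a-1})>\kappa a\log p$ for all prime powers $p^a$. For any given $\eta<\kappa/2-1$,*
$$F_n(T)=e^{r(n)}\bigl(1+O(n^{-\eta})\bigr).$$

*(b) For any given $C>0$ and $\beta<1/2$,*
$$F_n(T)=e^{Cn}\bigl(1+O(e^{-\beta C\varphi(n)})\bigr).$$

Without GRH, the value $\lambda=7/3$ gives (a) for $\kappa>7/3$ and $\eta<3\kappa/7-1$. Classical results alone give (b) with some absolute $\beta>0$.

The next theorem needs only classical input. For $r(n)/(\log n)^2\to\infty$, it replaces the constant in (B) by $0$ and gives a converse.

**Theorem 4.** *Suppose $r(n)/(\log n)^2\to\infty$. The following are equivalent.*

*(i) $\log F_n(T)\sim r(n)$ for an automorphism $T$ of a compact abelian group.*

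*(ii) The same holds for a mixing automorphism of a compact connected abelian group.*

*(iii) $r(n)\sim\sum_{d\mid n}u(d)$ for some function $u\ge0$.*

*The exponent $2$ is sharp. For each $0<\varepsilon<1$ there is $r=\mathbf 1*u$, with $u\ge0$ and $r(n)\ge(\log n)^{2-\varepsilon}$, for which (i) fails.*

Section 7 shows what lowering the constant $2$ in Corollary 3 would entail. We do not improve the theorems of [HW] on primes beyond what GRH gives. Nor do we improve (A) when $s$ vanishes infinitely often. In that case an asymptotic formula can fail, for instance if $e^{r(n)}$ is a non-integer constant.

### Method

As in [W] and [HW], we choose primes $p_n\equiv1\pmod n$ so that $\sum_{d\mid n}\log p_d$ is close to $r(n)$. Haynes and White round each $s(n)$ separately, and so they need summable rounding errors. We instead pass the error made at $d$ on to the multiples of $d$, through a multiplicative filter. This adapts to the divisibility order the idea of noise shaping in sigma-delta quantization.

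## 2. Admissible exponents

The theorem of Thorner and Zaman [TZ, Theorem 1.1], which refines work of Gallagher, gives an absolute constant $L$ with the following property. If $n\ge2$, $0<h\le x$ and $x\ge(nx/h)^L$, then $(x-h,x]$ contains a prime $\equiv1\pmod n$. Hence $L$ is admissible.

By [O] and [CGL, Corollary 1.4], for each fixed $\delta>0$ we have $\psi(x+h;n,1)-\psi(x;n,1)\sim h/\varphi(n)$ whenever $h\le x$ and
$$h/\varphi(n)\ge x^{1/2+\delta}n^{1/6}+x^{17/30+\delta}.$$
For large $x$ this condition holds if $nx/h\le x^{3/7-2\delta}$. Hence $7/3$ is admissible.

That $2$ is admissible follows from the next lemma. It is known (see [DGM] for explicit versions), and we include the short proof.

**Lemma 5.** *(Using GRH.) There is an absolute constant $B$ such that (1) has a solution whenever $n\ge2$, $0<\varepsilon\le1$ and*
$$e^y\ge B\bigl(\varphi(n)\varepsilon^{-1}\log(n/\varepsilon)\bigr)^2 .$$

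*Proof.* Put $X=e^y$, $h=\varepsilon X/2$ and $x=X+h$. For large $B$ we have $1\le h\le x/3$. Let $\chi$ be primitive with conductor dividing $n$. Take the central second difference, with step $h$, of the explicit formula for $\sum_{m\le x}(x-m)\Lambda(m)\chi(m)$.

A nontrivial zero $\rho$ contributes $O(\min(h^2x^{-1/2},x^{3/2}|\rho|^{-2}))$. There are $O(U\log(nU))$ such zeros of height at most $U$, for $U\geq2$. Splitting at height $x/h$ shows that together they contribute $O(h\sqrt x\log(nx))$. The trivial zeros, the higher prime powers and the primes dividing $n$ contribute no more. By orthogonality,
$$\sum_{p\equiv1\ (n)}\max(h-|p-x|,0)\log p=\frac{h^2}{\varphi(n)}+O\bigl(h\sqrt x\log(nx)\bigr).$$

This is positive once $\varepsilon\sqrt X/(\varphi(n)\log(nX))$ exceeds an absolute constant. That ratio increases with $X$ for $X\ge e^2$. At the least permitted $X$ it is $\gg\sqrt B/\log B$, so a large $B$ suffices. ∎

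## 3. Two constructions

Let $p_1=1$, and for $d\ge2$ let $p_d$ be either $1$ or a prime $\equiv1\pmod d$. Such a prime is odd and exceeds $d$.

When $p_d>1$, choose an integer $a_d\ge2$ of order $d$ modulo $p_d$ with $p_d^2\nmid a_d^d-1$. The last condition can be arranged by replacing $a_d$ with $a_d+p_d$ if necessary. The products and direct sums of groups below run over $d$ with $p_d>1$.

**Type 0** ([W], [HW]). Let $T$ act on $\prod_d\mathbb Z/p_d\mathbb Z$ by multiplying the $d$-th coordinate by $a_d$. Then $F_n(T)=\prod_{d\mid n}p_d$.

**Type 1.** Let $M=\bigoplus_d\mathbb Z_{(p_d)}$, a discrete group, where $\mathbb Z_{(p)}$ consists of the rationals with denominator prime to $p$. Let $T$ be the automorphism of $\widehat M$ dual to multiplication by $a_d$ on the $d$-th summand. (Infinite-dimensional solenoids are also used in [MSW].)

Since $M$ is countable and torsion-free, $\widehat M$ is metrizable and connected. No nonzero element of $M$ has a finite orbit, so $T$ is mixing.

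The fixed group of $T^n$ is dual to $\bigoplus_d\mathbb Z_{(p_d)}/(a_d^n-1)$. By lifting the exponent, $v_{p_d}(a_d^n-1)$ equals $1+v_{p_d}(n)$ if $d\mid n$, and $0$ otherwise. Hence
$$F_n(T)=\prod_{d\mid n,\ p_d>1}p_d^{\,1+v_{p_d}(n)}. \tag{2}$$

In type 1, put $c_m=\log p_d$ if $m=dp_d^k$ with $k\ge1$ and $p_d>1$, and put $c_m=0$ otherwise. There is at most one such representation, because $p_d$ must be the largest prime factor of $m$ and $p_d\nmid d$. In type 0, put $c_m=0$ for all $m$. Then in type $\theta\in\{0,1\}$,
$$\log F_n(T)=\sum_{m\mid n}(\log p_m+c_m),\qquad 0\le c_m\le\theta\log m. \tag{3}$$
The number $c_m$ depends only on the $p_d$ with $d<m$.

## 4. Proof of Theorem 1

Call a multiplicative function $K$ a *weight* if $1=K(1)\ge K(p)\ge K(p^2)\ge\dots\ge0$ for every prime $p$. The indicator function of the divisors of a fixed integer is a weight, and a product of weights is a weight.

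**Lemma 6.** *If $K$ is a weight, then $(|\mu*K|*K)(n)\le1$ for all $n$. In particular $|\mu*K|\le1$.*

*Proof.* The convolution is multiplicative. With $t_j=K(p^j)$, its value at $p^k$ is
$$t_k+\sum_{j=1}^k(t_{j-1}-t_j)t_{k-j}\le t_k+\sum_{j=1}^k(t_{j-1}-t_j)=1.\qquad∎$$

For small $n$ there may be no suitable prime. The next lemma removes these $n$ while changing only finitely many values of $r$.

**Lemma 7.** *Let $1\le n_0\le N$ and $S=\sum_{n\le n_0}|s(n)|$. There is a function $\tilde s$ such that:*

* *$\tilde s(n)=0$ for $n\le n_0$, and $\tilde s(n)=s(n)$ for $n_0<n\le N$;*
* *$|\tilde s(n)-s(n)|\le S$ for all $n$;*
* *$(\mathbf 1*\tilde s)(n)=r(n)$ for all large $n$.*

*Proof.* Let $s_0$ equal $s$ on $[1,n_0]$ and $0$ elsewhere. Let $D$ be the indicator function of the divisors of $N!$, and put $\tilde s=s-(\mu*D)*s_0$.

On $[1,N]$ we have $D=\mathbf 1$, so $\mu*D$ agrees there with the convolution identity. This gives the first property. The second follows from $|\mu*D|\le1$. Finally $\mathbf 1*\tilde s=r-D*s_0$, and $D*s_0$ has finite support. ∎

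**Proposition 8.** *Let $K$ be a positive weight and $\theta\in\{0,1\}$. Suppose that for every $A>0$ and $0<\varepsilon\le1$, all large $n$ satisfy:*

> $H(A,\varepsilon)$: *for every $y\ge s(n)-\theta\log n-A$ there is a prime $p\equiv1\pmod n$ with $y\le\log p\le y+\varepsilon K(n)$.*

*Then there is an automorphism $T$ of type $\theta$ with*
$$\log F_n(T)=r(n)+o\bigl((K*K)(n)\bigr).$$

*Proof.* Choose $n_0\ge1$ so that $H(1,1/2)$ holds for $n>n_0$, and define $S$ as in Lemma 7. Then choose $n_0<n_1<n_2<\cdots$ so that, for each $j\ge2$, $H(S+1,2^{-j})$ holds for $n>n_{j-1}$. Apply Lemma 7 with $N=n_1$.

For $n>n_0$, let $j(n)$ be the index $j$ with $n_{j-1}<n\le n_j$. Our choices ensure that for every $n>n_0$ and every $y\ge\tilde s(n)-\theta\log n-1$, there is a prime $p\equiv1\pmod n$ with
$$0\le\log p-y\le2^{-j(n)}K(n). \tag{4}$$

Let $K_j(m)=K(m)$ if $m\mid n_j!$, and $K_j(m)=0$ otherwise. This is a weight, and $K_{j(d)}(d)=K(d)$. Put $J_j=\mu*K_j$.

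Set $p_n=1$ for $n\le n_0$. For $n>n_0$ we construct primes $p_n$ and numbers $0\le\xi_n\le2^{-j(n)}K(n)$ such that, for all $n$,
$$\log p_n+c_n=\tilde s(n)+\sum_{d\mid n,\ d>n_0}\xi_d\,J_{j(d)}(n/d). \tag{5}$$
For $n\le n_0$ both sides vanish.

Let $n>n_0$, and suppose the earlier choices have been made. Let $R_n$ be the part of the sum in (5) with $d<n$. Grouping its terms by $j(d)$ and using Lemma 6 gives
$$|R_n|\le\sum_{j\ge1}2^{-j}\,(K_j*|J_j|)(n)\le1 .$$
So (4) applies to $y=\tilde s(n)+R_n-c_n$. Let $p_n$ be the resulting prime and put $\xi_n=\log p_n-y$. Since $J_j(1)=1$, equation (5) holds at $n$.

Now sum (5) over the divisors of $n$. By (3), Lemma 7 and $\mathbf 1*J_j=K_j$, for all large $n$ we have
$$\log F_n(T)-r(n)=\sum_{d\mid n,\ d>n_0}\xi_d\,K_{j(d)}(n/d).$$
Fix $j$. If $n>n_j\cdot n_j!$, the terms with $d\le n_j$ vanish, because $n/d>n_j!$. The sum of the other terms lies between $0$ and $2^{-j}(K*K)(n)$. As $j$ is arbitrary, the proposition follows. ∎

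*Proof of Theorem 1.* Take $\theta=0$, or $\theta=1$ for the final assertion.

(a) Choose $\alpha$ with $\max(\eta,0)<\alpha<\kappa/\lambda-1$, and then $\lambda'>\lambda$ with $\lambda'(1+\alpha)<\kappa$. Take $K(n)=n^{-\alpha}$. For fixed $A,\varepsilon$ and large $n$,
$$e^{-A}n^\kappa\ge B(n^{1+\alpha}/\varepsilon)^{\lambda'},$$
so $H(A,\varepsilon)$ holds. Apply Proposition 8, noting that $(K*K)(n)=\tau(n)n^{-\alpha}$ tends to $0$ and is $O(n^{-\eta})$.

(b) Take $K(n)=1/\tau(n)$. By hypothesis, for fixed $A,\varepsilon$ and large $n$,
$$e^{s(n)-\theta\log n-A}\ge B\bigl(\varphi(n)\tau(n)\varepsilon^{-1}\log(n\tau(n)/\varepsilon)\bigr)^2 .$$
So $H(A,\varepsilon)$ holds by Lemma 5. Since $\tau(d)\tau(n/d)\ge\tau(n)$, we have $K*K\le1$. Proposition 8 gives $\log F_n(T)=r(n)+o(1)$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Increasing $\beta$ if necessary, assume $1/\kappa<\beta<1/\lambda$. Then $\varepsilon_n:=ne^{-\beta s(n)}\to0$. Choose $\lambda'>\lambda$ and $\gamma>0$ with $\beta\lambda'=1-4\gamma$. Let $B$ be the constant attached to $\lambda'$.

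Write $s=Cf$ with $C>0$ and $f$ positive and multiplicative. The multiplicative function $2^{\omega(n)}/f(n)$ tends to $0$ along prime powers, and therefore along all integers. Choose $n_0\geq1$ so that for $n>n_0$,
$$\varepsilon_n\le1,\qquad s(n)\ge\log n,\qquad f(n)\ge1/\gamma,\qquad \max(2^{\omega(n)},\log B)\le\gamma s(n).$$
Apply Lemma 7 with $N$ so large that $S\le\gamma s(n)$ for $n>N$. Then $\tilde s(n)\ge(1-\gamma)s(n)$ for all $n>n_0$.

We use type 1. Put $p_n=1$ and $\xi_n=0$ for $n\le n_0$. For $n>n_0$ we choose $p_n$ and $0\le\xi_n\le\varepsilon_n$ inductively so that
$$\log p_n+c_n=\tilde s(n)+\sum_{d\mid n}\mu(n/d)\xi_d. \tag{6}$$
This equation is trivially true for $n\le n_0$.

Let $n>n_0$. If $c_n\ne0$, then $n=dp^k$ and $c_n=\log p$, with $p>d>n_0$. In that case $s(n)=f(d)s(p^k)\ge\gamma^{-1}\log p$. So in every case $c_n\le\gamma s(n)$.

The terms of the sum in (6) with $d<n$ total at most $2^{\omega(n)}$ in absolute value. Therefore
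$$y:=\tilde s(n)-c_n+\sum_{d\mid n,\ d<n}\mu(n/d)\xi_d\ \ge\ (1-3\gamma)s(n).$$
It follows that $e^y\ge Be^{(1-4\gamma)s(n)}=B(n/\varepsilon_n)^{\lambda'}$. Admissibility gives a prime $p_n\equiv1\pmod n$ with $\xi_n:=\log p_n-y\in[0,\varepsilon_n]$. This completes the induction.

Summing (6) over divisors gives $\log F_n(T)=r(n)+\xi_n$ for all large $n$. ∎

*Proof of Corollary 3.* (a) We have $s(n)\ge\prod_{p^a\|n}\kappa\log p^a>0$. Each factor with $p^a\ne2$ exceeds $2$, and a product of such numbers is at least their sum. So $s(n)\ge\kappa\log n$ unless $n=2m$ with $m$ odd. In that case
$$s(n)\ge(2\log2)\,\kappa\log m\ge\kappa\log n$$
once $m$ is large. Apply Theorem 2 with $\lambda=2$ and $\beta=(1+\eta)/\kappa$.

(b) For $r(n)=Cn$ we have $s=C\varphi$. Apply Theorem 2 with a slightly larger $\beta$, which absorbs the factor $n$. ∎

## 6. Proof of Theorem 4

**Lemma 9.** *Let $T$ be an automorphism of an abelian group with every $F_n=F_n(T)$ finite, and put $\ell=\mu*\log F$. Then $\ell(n)\ge0$ for all $n$. If $\ell(n)>0$, then $\ell(n)\ge\log q$ for every prime $q\mid n$.*

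*Proof.* The value $\ell(n)$ depends only on the finite group $\ker(T^n-1)$, so we may assume the group is finite. It is then a module over the finite commutative ring $\mathbb Z[T]$, which is a product of local rings. Since $\ell$ is additive over direct sums, we may assume the ring is local. Let $k$ be its residue field, $p$ the characteristic of $k$, and $m$ the order of $T$ in $k^\times$.

If $m\nmid d$, then $T^d-1$ is a unit and $F_d=1$. If $d=mp^jw$ with $p\nmid w$, then $T^d-1$ equals $T^{mp^j}-1$ times an element whose residue is $w$. That element is a unit, so $F_d=F_{mp^j}$.

Hence $\ell$ is supported on the numbers $mp^j$, with
$$\ell(m)=\log F_m,\qquad \ell(mp^j)=\log(F_{mp^j}/F_{mp^{j-1}})\quad(j\ge1).$$
Each value is the logarithm of the order of a module, so it is a non-negative integer multiple of $\log|k|$. Every prime factor of $mp^j$ is at most $|k|$. ∎

If (i) holds, every $F_n$ is finite, since $F_n\le F_{jn}$ for all $j$. So Lemma 9 gives (iii) with $u=\ell$. Clearly (ii) implies (i).

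**(iii) implies (ii).** We may assume $r=\mathbf 1*u$. We use the standard technique of randomized rounding.

There is a constant $A$ such that, for $d\ge2$ and $y\ge A\log d$, the interval $[y,y+d^{-2}]$ contains the logarithms of at least $d$ primes $\equiv1\pmod d$. To see this, apply any admissible exponent to $d$ disjoint subintervals of length $1/(2d^3)$. We can therefore choose successively *distinct* primes $q_d\equiv1\pmod d$, for $d\ge2$, with
$$0\le\log q_d-\max(u(d),A\log d)\le d^{-2}.$$

Put $p_1=1$. For $d\ge2$ with $u(d)\ge A\log d$, put $p_d=q_d$. For the other $d\ge2$, independently put $p_d=q_d$ with probability $u(d)/\log q_d$, and $p_d=1$ otherwise.

The sum $X_n=\sum_{d\mid n}\log p_d$ has mean $r(n)+O(1)$. Its random terms lie in $[0,(A+1)\log n]$, and its variance is at most $(A+1)r(n)\log n$. For fixed $0<\varepsilon\le1$, Bernstein's inequality gives
$$\mathbb P\bigl(|X_n-\mathbb EX_n|>\varepsilon r(n)\bigr)\le2\exp\Bigl(-\frac{\varepsilon^2r(n)}{3(A+1)\log n}\Bigr)\le n^{-2}$$
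for large $n$. By the Borel–Cantelli lemma, $X_n\sim r(n)$ almost surely.

Fix such an outcome and take $T$ of type 1. The primes are distinct, so (2) gives $X_n\le\log F_n(T)\le X_n+\log n$. This proves (ii).

**Sharpness.** Recall that $\Lambda_2=\mu*\log^2=\Lambda\log+\Lambda*\Lambda\ge0$. Put $u_0(1)=0$ and $u_0(d)=\Lambda_2(d)(\log d)^{-\varepsilon}$ for $d\ge2$.

For each large prime $q$, put $L=\log q$ and $k=\lfloor L^{1-\varepsilon/2}\rfloor$, and let $Q$ be the product of the first $k$ primes. These primes are less than $q$. Set $u_1(pq)=L/2$ for each such $q$ and each prime $p\mid Q$, and set $u_1=0$ elsewhere.

Let $r=\mathbf 1*(u_0+u_1)$. The contribution of $u_0$ alone gives $r(n)\ge(\log n)^{2-\varepsilon}$.

Let $q\to\infty$. Since $\log Q\ll k\log k$, we have $r(Q)\ll(k\log k)^2=o(kL)$. Also
$$\sum_{d\mid Q}u_0(qd)\le L^{-\varepsilon}\log^2(qQ)=o(kL).$$
Hence $r(qm)=\tfrac12L\,\omega(m)+o(kL)$, uniformly for $m\mid Q$.

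Suppose (i) holds. Take $\ell$ as in Lemma 9 and put $w(d)=\ell(d)+\ell(qd)\ge0$. Then $\sum_{d\mid Q}\ell(d)=\log F_Q=o(kL)$, and uniformly for $m\mid Q$,
$$\sum_{d\mid m}w(d)=\log F_{qm}=\tfrac12L\,\omega(m)+o(kL). \tag{7}$$
Taking $m=1$, taking $m=Q$, and averaging over all $m\mid Q$ give, respectively,
$$w(1)=o(kL),\qquad\sum_{d\mid Q}w(d)\sim\frac{kL}2,\qquad\sum_{d\mid Q}2^{-\omega(d)}w(d)\sim\frac{kL}4 .$$
Subtracting twice the third relation from the second, and using the first, yields
$$\sum_{d\mid Q,\ \omega(d)\ge2}w(d)=o(kL).$$

Let $m$ be the product of the primes $p\mid Q$ with $\ell(pq)=0$. These primes have $w(p)=\ell(p)$, so the estimates above show that the left side of (7) is $o(kL)$.

By Lemma 9, every other prime $p\mid Q$ has $w(p)\ge L$. There are thus at most $(\frac12+o(1))k$ of them, and $\omega(m)\ge(\frac12-o(1))k$. So the right side of (7) is at least $(\frac14-o(1))kL$, a contradiction. ∎

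## 7. The obstruction to a constant below 2

The dependence on primes in progressions cannot be avoided by using other groups, even non-abelian ones. The proof is the standard argument for invariant Sylow subgroups under a coprime action.

**Proposition 10.** *Let $T$ be an automorphism of any group. Let $q>F_1(T)$ be a prime with $F_1(T)<F_q(T)<\infty$. Then there is a prime power $p^a\equiv1\pmod q$ with $1<p^a\le F_q(T)$.*

*Proof.* Let $H$ be the fixed group of $T^q$. The orbits of $T$ on $H$ have size $1$ or $q$, so $|H|\equiv F_1\not\equiv0\pmod q$. Choose a prime $p$ dividing the integer $F_q/F_1$.

The number of Sylow $p$-subgroups of $H$ divides $|H|$, so it is prime to $q$. Hence one of them, $P$, is $T$-invariant. Let $P_0$ be the subgroup of $P$ fixed by $T$. It is a proper subgroup, because $|P|\nmid F_1$. Counting orbits gives $|P|\equiv|P_0|\pmod q$, so $p^a=[P:P_0]$ is as required. ∎

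Suppose the hypothesis of Corollary 3(a), with some constant $\kappa>0$, guaranteed even the weak conclusion $\log F_n(T)\sim r(n)$. Take the multiplicative $r$ with $r(p^a)-r(p^{a-1})=\kappa a\log p+1$. Then Proposition 10 gives, for every large prime $q$, a prime power $p^a\equiv1\pmod q$ with $q<p^a\le q^{\kappa+o(1)}$.

So $\kappa<1$ is impossible. Any $\kappa<2$ would save a power of $q$ over the GRH bound $O((q\log q)^2)$ of [LLS], and we know of no such saving even when prime powers are allowed. If $\lambda=1$ is admissible, as the usual heuristics predict, then the threshold in Theorem 1(a) is best possible.

## References

[CGL] B. Chen, V. Gupta and Y. C. Li, *Large value estimates for Dirichlet polynomials with characters and zero density of Dirichlet L-functions*, arXiv:2507.08296.

[DGM] A. Dudek, L. Grenié and G. Molteni, *Explicit short intervals for primes in arithmetic progressions on GRH*, arXiv:1606.08616.

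[HW] A. Haynes and C. White, *Group automorphisms with prescribed growth of periodic points, and small primes in arithmetic progressions in intervals*, arXiv:1309.2562.

[L] B. Liu, *On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet L-functions*, arXiv:2611.38136.

[LLS] Y. Lamzouri, X. Li and K. Soundararajan, *Conditional bounds for the least quadratic non-residue and related problems*, arXiv:1309.3595.

[MSW] R. Miles, M. Staines and T. Ward, *Dynamical invariants for group automorphisms*, arXiv:1306.6030.

[O] OpenAI, *The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane Re s > 7/8*, preprint, 30 September 2026.

[TZ] J. Thorner and A. Zaman, *Refinements to the prime number theorem for arithmetic progressions*, arXiv:2108.10878.

[W] T. Ward, *Group automorphisms with few and with many periodic points*, Proc. Amer. Math. Soc. 133 (2005), 91–96.
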